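# Universal Discrete Denoising in Unknown Noise with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract**

When the channel is known, a finite-alphabet source can be denoised asymptotically optimally without knowledge of its law. When the channel is uncertain, this fails even for the binary symmetric channel, and the established remedy is a minimax criterion. We show that Bayes-optimal performance is nevertheless attainable under a much larger uncertainty, in which the noise is an independent process of unknown law and unbounded memory. For additive noise on a finite set of integers, a linear-time algorithm outputs a fixed number of reconstructions, one of which is asymptotically optimal. We determine the smallest such number. For real additive noise with a sufficient exponential moment, a finite list again suffices. A single reconstruction suffices for an open dense set of noise marginals, and for Gaussian marginals in particular. Finally, suppose a source on $\mathcal A$ passes through a channel with output alphabet $\mathcal Z$, driven by an unknown state process on $\mathcal S$. Then almost every such channel admits a universal Bayes-optimal denoiser if and only if $|\mathcal Z|\ge 2(|\mathcal A|+|\mathcal S|)-4$.

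## 1 Introduction

The Discrete Universal DEnoiser (DUDE) of [16] recovers an unknown source from the output of a known invertible memoryless channel. Asymptotically, it does as well as the Bayes estimator that knows the source law. The theory extends to general output alphabets [5] and to noise with memory [17]. In each of these results, the law of the noise must be supplied.

Gemelos, Sigurjónsson and Weissman [9] asked what remains possible when the channel is also unknown. They observed that a Bernoulli process can arise from different sources through different binary symmetric channels, and that no denoiser is optimal for all of them. They therefore replaced Bayes optimality by a minimax criterion over a set of memoryless channels. Unknown noise *with memory* appears to be a far harder problem, since the uncertainty is then infinite-dimensional.

The following example suggests otherwise. Let the source and the noise be independent binary processes, added as integers. The generating polynomial of an output block is the product of the generating polynomials of the source and the noise. It has degree at most two in the variable belonging to the symbol being denoised. However long the block is, at most two irreducible factors involve that variable, and the other factors turn out to be irrelevant to denoising that symbol. Under addition modulo two the argument fails, because the polynomials are multiplied modulo $u_i^2=1$ and factorization is no longer unique.

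We develop this observation into three results. In the stochastic statements, the source and noise are independent, stationary and ergodic, and one of them mixes at some unknown polynomial rate.

1. For a source on $\{0,\dots,a\}$ and additive noise on $\{0,\dots,b\}$, a linear-time algorithm outputs $\binom{a+b}{a}$ reconstructions, one of which attains the Bayes envelope. No shorter list suffices. The underlying guarantee is deterministic and holds for individual sequences.

2. For any finite real source alphabet and real additive noise, a finite list suffices under an exponential moment condition, whose exponent is sharp for binary sources. A condition on the *one-letter* noise distribution reduces the list to one reconstruction. Thus one denoiser attains the Bayes envelope for an open dense set of noise marginals, without knowing the marginal or the dependence structure.

3. For a channel that switches among finitely many memoryless channels according to an unknown process, we find the exact number of output letters at which this uncertainty becomes free for almost every channel.

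To our knowledge, these are the first guarantees of Bayes-optimal universal denoising in which the laws of both the source and the noise are unknown and have unbounded memory.

Work on unknown channels since [9] has concerned memoryless noise. Ahn and Moon [1] estimate the channel iteratively and validate their method experimentally. Nötzel and Winter [13] use three or more noisy copies. Frey, Manton and Zhu [6] attain the Bayes envelope for families of i.i.d. models satisfying an identifiability hypothesis. The closest identifiability results are those of Gassiat and Rousseau [8] and Gassiat, Le Corff and Lehéricy [7]. They allow an unknown noise distribution and unknown signal values, but rely on independence between noise coordinates. Single-mixture separation of finite-alphabet sources in [3] relies on different source letters producing different sums, which we do not assume.

Several of our tools have precedents. Zeros of transforms are a classical means of decomposing probability laws [12], and multivariate factorization is used for blind image deconvolution in [11]. Our merging step is a stable form of reconstructing polynomials from mixed data [2]. The number $2(|\mathcal A|+|\mathcal S|)-4$ is the injectivity threshold of Kech and Krahmer [10] for a single bilinear map, whereas we need injectivity for all its tensor powers. The passage from one example to almost every map follows Cubitt, Chen and Harrow [4].

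Section 2 states the problem, and Section 3 constructs the denoiser for finite additive noise. Section 4 defines the performance criterion, and Section 5 gives the guarantees for that denoiser. Section 6 treats real noise and switching channels and states the converses. All proofs are in the appendix.

## 2 Problem Statement

Bold letters denote doubly infinite sequences, $x_i^j=(x_i,\dots,x_j)$, $x^n=x_1^n$, and $T$ is the shift. The source $\mathbf X$ takes values in a known finite alphabet $\mathcal A$. The noise, or state, $\mathbf S$ takes values in $\mathcal S$, and the output $\mathbf Z$ takes values in $\mathcal Z$. We consider three models.

- **Model I.** $\mathcal A=\{0,\dots,a\}$ and $\mathcal S=\{0,\dots,b\}$ with $a,b\ge1$, and $Z_i=X_i+S_i$.
- **Model II.** $\mathcal A\subset\mathbb R$, $\mathcal S=\mathbb R$, and $Z_i=X_i+S_i$.
- **Model III.** $\mathcal S$ and $\mathcal Z$ are finite. Given $(\mathbf X,\mathbf S)$, the $Z_i$ are independent with laws $\Pi(\cdot|X_i,S_i)$, for a known kernel $\Pi$.

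We write $E_{P,Q}$ for expectation when $\mathbf X\sim P$ and $\mathbf S\sim Q$ are independent. Neither $P$ nor $Q$ is known.

For a stationary process, let $\alpha(m)$ be the supremum of $|\Pr(E\cap F)-\Pr(E)\Pr(F)|$, where $E$ is determined by the coordinates $\le0$ and $F$ by the coordinates $\ge m$. The process is *polynomially mixing* if $\alpha(m)=O(m^{-\gamma})$ for some $\gamma\in(0,1)$. A pair $(P,Q)$ is *regular* if both laws are stationary and ergodic and at least one is polynomially mixing. Our denoisers do not depend on $\gamma$.

Fix a finite reconstruction alphabet $\hat{\mathcal A}$ and a loss function $\Lambda:\mathcal A\times\hat{\mathcal A}\to[0,1]$. Put
$$\Lambda(x^n,\hat x^n)=\frac1n\sum_{i=1}^n\Lambda(x_i,\hat x_i).$$
To avoid edge terms, a denoiser with windows of order $k$ may read $k$ symbols beyond each end of the block. Our asymptotic results use $k=O(\log n)$, so this convention does not affect them.

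## 3 Description of the Algorithm

This section concerns Model I. Put $d=a+b$ and $L=\binom da$.

### A Outline of Algorithm

A sliding window rule of order $k$ estimates $x_i$ from $z_i$ and its context $w_i=(z_{i-k}^{i-1},z_{i+1}^{i+k})$. Conditioning on the context destroys the independence of source and noise. Taking a Fourier transform in the context preserves the product structure.

At each frequency we obtain a univariate polynomial, which can be split between source and noise in at most $L$ ways. We then reconcile the choices at different frequencies, one context coordinate at a time. The number of candidates never exceeds $L$, and the error grows by only a constant factor per coordinate.

### B Construction of Denoiser

For a matrix or a scalar polynomial, $\|\cdot\|$ is the sum of the absolute values of its entries or coefficients. For a complex polynomial $r$ of degree at most $d$, let
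$$\mathcal M(r)=\{p\otimes q:\ \deg p\le a,\ \deg q\le b,\ pq=r\},$$
where $p\otimes q$ is the matrix of coefficient products $(p_xq_s)$.

We have $\mathcal M(0)=\{0\}$. A nonzero $r$ has $d$ roots if we count $d-\deg r$ roots at infinity, and $p\otimes q$ is determined by which $a$ of them go to $p$. Hence $1\le|\mathcal M(r)|\le L$.

Set
$$N=1+d\binom{L+1}{2},\qquad B=(d+1)(N/2)^d,$$
and let $\Omega$ be the set of $N$-th roots of unity.

**Merging.** The input is a nonempty list $\mathcal M_\zeta$ of at most $L$ vectors in a complex normed space $V$, for each $\zeta\in\Omega$. For a $V$-valued polynomial $g$ of degree at most $d$, define
$$\|g\|_\Omega=\max_{\zeta\in\Omega}\|g(\zeta)\|,\qquad e(g)=\max_{\zeta\in\Omega}\operatorname{dist}(g(\zeta),\mathcal M_\zeta).$$
Fix $d+1$ points of $\Omega$ and interpolate every selection of list elements at those points. Examine the resulting polynomials $h$ in increasing order of $e(h)$. Retain $h$ if $\|h-h'\|_\Omega>2B\,e(h)$ for every previously retained $h'$. Output the retained polynomials.

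**The denoiser.** Let $V_j$ be the space of matrix-valued polynomials in $\omega_1,\dots,\omega_j$ of degree at most $d$ in each variable. Its norm is the maximum of $\|\cdot\|$ over $\Omega^j$.

1. For each $\omega\in\Omega^{2k}$, compute, in multi-index notation,
$$r_\omega(u)=\frac1n\sum_{i=1}^n u^{z_i}\omega^{w_i},$$
and form the list $\mathcal M(r_\omega)\subset V_0$.

2. For $j=1,\dots,2k$ and each $(\omega_{j+1},\dots,\omega_{2k})\in\Omega^{2k-j}$, merge the $N$ lists in $V_{j-1}$ indexed by $\omega_j$ into one list in $V_j$.

3. For each $H(\omega)=\sum_wH_w\omega^w$ in the final list, output the reconstruction given by the rule
$$f_H(z_0,w)\in\arg\min_{\hat x}\sum_{x+s=z_0}\Lambda(x,\hat x)\operatorname{Re}H_w[x,s].\tag{1}$$

We call this the *factoring denoiser* of order $k$.

### C Binary Alphabet

Let $a=b=1$ and $r=r_0+r_1u+r_2u^2$. Then $\mathcal M(r)$ consists of the matrices
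$$\begin{pmatrix}r_0&(r_1-\xi)/2\\ (r_1+\xi)/2&r_2\end{pmatrix},\qquad \xi^2=r_1^2-4r_0r_2.$$
Under exact independence, the discriminant of $r_\omega$ is the square of
$$\sum_w\big[\Pr(X_0=1,S_0=0,w)-\Pr(X_0=0,S_0=1,w)\big]\omega^w.$$
For Hamming loss, the optimal decision when $z_0=1$ is therefore the sign of a coefficient in the square root of an observable polynomial. The two square roots correspond to exchanging source and noise.

## 4 Performance Criterion

Some ambiguity can be unavoidable.

**Example 1** *Let the source and noise be Bernoulli processes with parameters $.2$ and $.4$, in an unknown order. Both orders give the same output law. Given $Z_0=1$, the probability that $X_0=1$ is $3/11$ in one case and $8/11$ in the other. The optimal Hamming decisions are opposite.*

We therefore allow an *$L$-list denoiser*, which outputs at most $L$ reconstructions $\hat X^n_{(\ell)}$, possibly using independent randomization. The size $L$ must not depend on the block length, the window order or the desired accuracy. The case $L=1$ is ordinary denoising.

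The benchmark is the Bayes envelope
$$\mathbb D(P,Q)=E_{P,Q}\Big[\min_{\hat x}E_{P,Q}[\Lambda(X_0,\hat x)\mid\mathbf Z]\Big].$$
This is the least expected loss of an estimator that knows both laws and the entire output. By martingale convergence, it is also the infimum of the expected losses of sliding window rules. A list denoiser is *optimal for $(P,Q)$* if
$$\limsup_{n\to\infty}\min_\ell\Lambda(X^n,\hat X^n_{(\ell)})\le\mathbb D(P,Q)\quad\text{a.s.}\tag{2}$$

For individual sequences, the benchmark is the best rule of order $k$ chosen in hindsight:
$$D_{n,k}=\min_f\frac1n\sum_{i=1}^n\Lambda\big(x_i,f(z_{i-k}^{i+k})\big).$$
Let $\hat P_n$ and $\hat Q_n$ be the laws of $T^i\mathbf x$ and $T^i\mathbf s$ for $i$ uniform on $\{1,\dots,n\}$. The *empirical dependence* $\delta_{n,k}$ is the $\ell^1$ distance between the law of $(x_{i-k}^{i+k},s_{i-k}^{i+k})$ and the product of its two marginals.

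## 5 Performance Guarantees

Our first theorem involves no probabilistic assumption.

**Theorem 1** *In Model I there is a constant $C=C(a,b)$ with the following property. For all $n,k$ and all sequences $\mathbf x,\mathbf s$, the factoring denoiser has at most $\binom{a+b}{a}$ outputs, and*
$$\min_\ell\Lambda(x^n,\hat x^n_{(\ell)})\le D_{n,k}+C^{k+1}\delta_{n,k}^{1/(a+b)}.\tag{3}$$
*For fixed alphabets it uses $O(n+C^k)$ arithmetic operations and table lookups, and finds the roots of at most $C^k$ polynomials of degree at most $a+b$.*

**Corollary 1** *Let $k_n\uparrow\infty$ with $k_n=o(\log n)$. The factoring denoiser of order $k_n$ runs in linear time and is optimal for every regular pair in Model I.*

*If instead one of $\mathbf X,\mathbf S$ is an arbitrary individual sequence and the other is stationary and polynomially mixing, the best output has loss at most $D_{n,k_n}+n^{-\gamma/(6d)+o(1)}$ almost surely.*

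The list depends only on the output, so it serves every decomposition of that output at once. This gives blind source separation from one mixture.

**Corollary 2** *Let $\mathbf Z$ be the sum of $d\ge2$ independent, stationary, polynomially mixing binary processes with unknown laws. In linear time one can compute $d$ reconstructions such that each of the $d$ processes is estimated at its Bayes envelope by the list, in the sense of (2).*

## 6 Performance Guarantees for the General Case

In Models II and III we use a different denoiser. We make no claim about its running time or rate of convergence.

In Model II, fix $\eta\in(0,1/2)$. Call a source law *admissible* if $X_0$ takes each of the values $\min\mathcal A$ and $\max\mathcal A$ with probability at least $\eta$. Some such restriction is needed, since any output can be attributed entirely to the noise. In Model III every source law is admissible.

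Fix two sequences of continuous functions of $\mathbf z$, with the $j$-th member of each depending only on $z_{-j}^j$:

- functions $h_j$ with values in $[0,1]$, whose expectations determine weak convergence;
- randomized rules $f_j$ with values in the simplex on $\hat{\mathcal A}$, such that every continuous randomized sliding window rule is a pointwise limit of members of the sequence.

Both sequences exist by separability. Let $\rho_j(P,Q)$ be the expected loss of $f_j$ at time zero. It is weakly continuous in $(P,Q)$. Since continuous rules are dense in $L^1$, we have $\inf_j\rho_j(P,Q)=\mathbb D(P,Q)$.

Put $K=\lceil\log n\rceil$. Let $\mathcal C_n$ be the set of pairs $(P',Q')$, not necessarily stationary, such that $P'$ is admissible and
$$\Big|E_{P',Q'}h_j(\mathbf Z)-\frac1n\sum_{i=1}^nh_j(T^i\mathbf z)\Big|<\frac1K\qquad(j\le K).$$
Call $(j_1,\dots,j_L)\in\{1,\dots,K\}^L$ *$k$-good* if
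$$\min_\ell\rho_{j_\ell}(P',Q')\le\min_{j\le k}\rho_j(P',Q')+\frac1k\qquad\text{for all }(P',Q')\in\mathcal C_n.\tag{4}$$
Every list is $1$-good. The denoiser $\mathsf U_L$ takes the largest $k\le K$ for which a $k$-good list exists and applies the rules of the first such list. The selection resembles the minimax rule of [9], applied here to excess loss.

To state the result for Model II, let $J=|\mathcal A|\ge2$ and let $\kappa$ be the smallest gap between letters of $\mathcal A$. Define
$$\lambda_0=\frac1\kappa\ln\frac{1-\eta}{\eta},\qquad \mathcal R=\Big\{t\in\mathbb C:\ |\operatorname{Re}t|\le\lambda_0,\ |\operatorname{Im}t|\le\frac{2\pi J}{\kappa}\Big\}.$$
Write $m_S(t)=Ee^{tS_0}$ and $m_Z(t)=Ee^{tZ_0}$. Let $\Gamma$ be the set of $t$ at which $Ee^{tX_0}=0$ for some admissible source.

**Theorem 2** *In Model II, let $(P,Q)$ be regular. Suppose both extreme source letters have probability greater than $\eta$, and $Ee^{\lambda|S_0|}<\infty$ for some $\lambda>\lambda_0$.*

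*(a) If $m_Z$ has $M$ zeros in $\mathcal R$, counted with multiplicity, then $\mathsf U_L$ is optimal for $(P,Q)$ whenever $L\ge\binom M{J-1}$.*

*(b) The single-output denoiser $\mathsf U_1$ is optimal for $(P,Q)$ under either of these conditions:*

- *(i) $m_S$ has no zero in $\mathcal R+iy$ for some real $y$;*
- *(ii) $\mathcal A\subset\mathbb Z$, and there is no $t\in\Gamma$ such that $m_S$ vanishes on all of $t+2\pi i\mathbb Z$.*

The list size is thus controlled by one-letter distributions, although the Bayes envelope depends on the full memory of both processes.

**Corollary 3** *In the setting of Theorem 2:*

*(a) Condition (i) holds if $S_0$ is infinitely divisible, for example Gaussian with any mean and variance. It also holds for an open dense set of probability densities in $L^1(e^{\lambda|s|}ds)$.*

*(b) If $Ee^{u(S_0-ES_0)}\le e^{\sigma^2u^2/2}$ for all real $u$, a list of size $C(\mathcal A,\eta)(1+\sigma^2)^{J-1}$ suffices.*

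*Remark:* Condition (ii) holds if $S_0$ is uniform on an interval of non-integer length. It fails for $\mathcal A=\{0,1\}$ and $S_0$ uniform on $[0,2]$. That noise can be a fair bit plus a uniform variable on $[0,1]$, and the bit can be exchanged with the source.

For Model III, applying the DUDE to the pair $(\mathbf X,\mathbf S)$ requires $|\mathcal Z|\ge|\mathcal A||\mathcal S|$. Independence reduces this product to a sum.

**Theorem 3** *In Model III, let $|\mathcal A|,|\mathcal S|\ge2$.*

*(a) If $|\mathcal Z|\ge2(|\mathcal A|+|\mathcal S|)-4$, then for Lebesgue almost every $\Pi$, the denoiser $\mathsf U_1$ is optimal for every loss function and every regular pair.*

*(b) Otherwise there is a nonempty open set of kernels such that, for each of them and some loss function, no single-output denoiser is optimal for all i.i.d. pairs.*

The additive results also have converses.

**Proposition 1** *In each case below, there is a loss function for which no $L$-list denoiser is optimal for all the indicated i.i.d. pairs.*

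*(a) Model I with $L<\binom{a+b}a$. This remains true if the extreme source letters must have probability greater than a given $\eta<2^{-a}$ and the noise must be sub-Gaussian with $\sigma^2=b/4$.*

*(b) Model II with $\mathcal A=\{0,1\}$, any $L$, and the hypotheses of Theorem 2 with a given $\lambda\in(0,\lambda_0)$ in place of $\lambda>\lambda_0$.*

*(c) Binary source and noise added modulo two, with any $L$.*

Hence the list size in Theorem 1 is exact, and the power of $\sigma$ in Corollary 3 is optimal for equally spaced alphabets and small $\eta$. The threshold $\lambda_0$ is sharp for binary sources. Part (c) is the obstruction of [9] in list form.

## 7 Conclusion

For a discrete source in light-tailed additive noise, not knowing the law of the noise costs a bounded number of bits for the whole sequence, and generically costs nothing. An unknown state process is likewise free for almost every channel with enough output letters. These conclusions use independence of source and noise and a known source alphabet.

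The constants in Theorem 1 are large, and efficient denoisers for Models II and III remain to be found. We also do not know how many output letters are needed for a finite list to suffice for almost every kernel.

# Appendix

## A Technical Lemmas

In Lemma 1 and Appendix B, $C$ denotes constants depending only on $a$ and $b$. The first lemma says that univariate factorization is stable.

**Lemma 1** *If $\deg p\le a$, $\deg q\le b$, $\deg r\le d$ and $\|pq\|,\|r\|\le1$, then*
$$\operatorname{dist}(p\otimes q,\mathcal M(r))\le C\|pq-r\|^{1/d}.$$

**Proof:** Put $\varepsilon=\|pq-r\|\le2$. Products of nonzero polynomials are nonzero, so compactness gives $\|p\otimes q\|\le C\|pq\|$ for all $p,q$ of the stated degrees. If $\varepsilon\ge\|r\|/(2d+2)$, the distance is therefore at most $C(\|pq\|+\|r\|)\le C\varepsilon$, which suffices.

In the remaining case, divide $p$ and $r$ by $\|r\|$. It is enough to treat $\|r\|=1$ and $\varepsilon<1/(2d+2)$, since scaling back multiplies the bound by $\|r\|^{1-1/d}\le1$.

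By Fourier inversion, some $(d+1)$-st root of unity $\zeta$ has $|r(\zeta)|\ge1/(d+1)$. Replace $p,q,r$ by
$$u^ap(\zeta+1/u),\qquad u^bq(\zeta+1/u),\qquad u^dr(\zeta+1/u).$$
These invertible linear substitutions respect products and change norms by bounded factors.

The polynomials $r_\theta=r+\theta(pq-r)$, for $0\le\theta\le1$, now have bounded coefficients, and their coefficient of $u^d$ has modulus at least $1/(2d+2)$. Their roots lie in a fixed disc and move continuously with $\theta$.

At a root $u$ of $r_\theta$ we have $|r(u)|\le C\varepsilon$, so $u$ is within $\tau=C\varepsilon^{1/d}$ of a root of $r$. Each root path thus stays in one component of a union of $d$ discs of radius $\tau$. This matches the roots of $pq$ with those of $r$ to within $2d\tau$.

Write $p\otimes q$ as the leading coefficient of $pq$ times the tensor product of two monic polynomials. Replace that coefficient by the leading coefficient of $r$, and replace each root by its match. The result lies in $\mathcal M(r)$ and is within $C\varepsilon^{1/d}$ of $p\otimes q$. □

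**Lemma 2** *Merging returns at most $L$ polynomials. Every $V$-valued polynomial $g$ of degree at most $d$ is within $5B^2e(g)$ of one of them in the norm $\|\cdot\|_\Omega$.*

**Proof:** Distinct points of $\Omega$ are at distance at least $4/N$. By Lagrange interpolation, $\|g\|_\Omega$ is at most $B$ times the maximum of $\|g(\zeta)\|$ over any $d+1$ points of $\Omega$.

Interpolate the list elements nearest to $g$ at the fixed points. This gives a candidate $h$ with $\|g-h\|_\Omega\le Be(g)$, and hence $e(h)\le(1+B)e(g)$. Some retained polynomial is within $2Be(h)$ of $h$. Since $B+2B(1+B)\le5B^2$, the approximation claim follows.

Suppose $L+1$ polynomials are retained. At every $\zeta\in\Omega$, two of them share a nearest element of $\mathcal M_\zeta$. Since $N>d\binom{L+1}2$, some pair $h',h$ does so at $d+1$ points. If $h$ was retained later, then
$$\|h-h'\|_\Omega\le B\big(e(h)+e(h')\big)\le2Be(h),$$
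contrary to the retention rule. □

For Model II, let $\mathcal E$ be the $J$-dimensional space of functions $t\mapsto\sum_{x\in\mathcal A}c_xe^{tx}$. We use a theorem of Pólya [14, Part III, Problem 206.2]. Consider a nonzero exponential sum with $m$ terms, complex coefficients, and real exponents spanning an interval of length $W$. In any closed horizontal strip of height $h$, its number of zeros, with multiplicity, differs from $hW/2\pi$ by at most $m-1$.

**Lemma 3** *Let $p\in\mathcal E$ have nonzero coefficients at both extreme letters. If $g\in\mathcal E$ vanishes, with multiplicity, at all zeros of $p$ in a closed horizontal strip of height $4\pi J/\kappa$, then $g$ is a scalar multiple of $p$.*

**Proof:** Let $W=\max\mathcal A-\min\mathcal A$. Subtract a multiple of $p$ from $g$ to cancel the top coefficient. If the difference is nonzero, it has at most $2J(W-\kappa)/\kappa+J-2$ zeros in the strip. But it vanishes at the zeros of $p$, and there are at least $2JW/\kappa-J+1$ of these, which is more. □

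The next lemma converts independence into empirical independence.

**Lemma 4** *In any of the three models, let one of $\mathbf X,\mathbf S$ be stationary and polynomially mixing, and let the other be independent of it. Let $\mathcal G_1\subset\mathcal G_2\subset\cdots$ be sets of measurable $[0,1]$-valued functions of $(\mathbf x,\mathbf s,\mathbf z)$. Suppose $|\mathcal G_n|=n^{o(1)}$, and its members depend only on coordinates in $[-K_n,K_n]$, where $K_n=O(\log n)$. Define*
$$\Delta_n(g)=\frac1n\sum_{i=1}^ng\big(T^i(\mathbf X,\mathbf S,\mathbf Z)\big)-E_{\hat P_n,\hat Q_n}g.$$
*Then $\max_{g\in\mathcal G_n}|\Delta_n(g)|=O(n^{-\gamma/6})$ almost surely.*

**Proof:** By symmetry, take $\mathbf X$ to be mixing, and condition on $\mathbf S=\mathbf s$. Let $\bar g(\mathbf x,\mathbf s)$ be the mean of $g$ over the channel. Then $\Delta_n(g)=n^{-1}\sum_i\phi_i$, where
$$\phi_i=g\big(T^i(\mathbf X,\mathbf s,\mathbf Z)\big)-\frac1n\sum_{j=1}^n\bar g(T^i\mathbf X,T^j\mathbf s).$$
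By stationarity, $E\bar g(T^i\mathbf X,T^j\mathbf s)$ does not depend on $i$. Hence $E\Delta_n(g)=0$.

If $|i-i'|>2K_n$, then $\phi_i$ and $\phi_{i'}$ are independent given $\mathbf X$. Their conditional means are bounded by one and depend on disjoint windows of $\mathbf X$. The covariance inequality for strong mixing gives $|\operatorname{Cov}(\phi_i,\phi_{i'})|\le4\alpha(|i-i'|-2K_n)$. Thus $E\Delta_n(g)^2=O(n^{-\gamma})$, uniformly in $g$.

Let $n_r=\lceil r^{4/\gamma}\rceil$. Chebyshev's inequality and a union bound give
$$\Pr\Big(\max_{g\in\mathcal G_{n_{r+1}}}|\Delta_{n_r}(g)|>n_r^{-\gamma/6}\Big)\le r^{-8/3+o(1)},$$
which is summable. For $n_r\le n\le n_{r+1}$, we have $|\Delta_n(g)-\Delta_{n_r}(g)|=O(1/r)=O(n^{-\gamma/4})$. The Borel–Cantelli lemma completes the proof. □

In Models II and III, an *explanation* of $(P,Q)$ is a pair $(P',Q')$, not necessarily stationary, with $P'$ admissible and with the same output law as $(P,Q)$.

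**Lemma 5** *Let $(P,Q)$ be regular. In Model II, suppose also that both extreme source letters have probability greater than $\eta$. If, for every $k\ge1$, the explanations induce at most $L$ different laws of $(X_0,Z_{-k}^k)$, then $\mathsf U_L$ is optimal for $(P,Q)$.*

**Proof:** By ergodicity, $(\hat P_n,\hat Q_n)\to(P,Q)$ weakly almost surely. Apply Lemma 4 to the functions $h_j$ and to the losses of the rules $f_j$, for $j\le K$. Almost surely:

- $(\hat P_n,\hat Q_n)\in\mathcal C_n$ for all large $n$;
- the empirical mean of each $h_j$ converges to $E_{P,Q}h_j$;
- the empirical loss of $f_j$, averaged over its randomization, is $\rho_j(\hat P_n,\hat Q_n)+o(1)$, uniformly in $j\le K$.

Work on this event and fix $k$. For each possible law of $(X_0,Z_{-k}^k)$, choose a best rule among $f_1,\dots,f_k$. We claim that this fixed list is $k$-good for all large $n$.

If not, there are pairs $(P_n,Q_n)\in\mathcal C_n$ violating (4) along a subsequence. Their output laws converge weakly to the true output law. The pairs are tight: this is automatic for finite alphabets, and in Model II it follows from $S_i=Z_i-X_i$. Any limit point is an explanation. By continuity of the $\rho_j$, the list has excess loss at least $1/k$ over $\min_{j\le k}\rho_j$ at that explanation. This contradicts the choice of the list.

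The list selected by $\mathsf U_L$ is therefore also $k$-good for all large $n$. Apply (4) to $(\hat P_n,\hat Q_n)$. The limit superior of its best empirical loss is at most $\min_{j\le k}\rho_j(P,Q)+1/k$. Drawing the randomized reconstructions changes the losses by $o(1)$ almost surely, by Hoeffding's inequality. Now let $k\to\infty$. □

All the converses use the following lemma.

**Lemma 6** *Suppose $L+1$ pairs of i.i.d. processes have the same output law and distinct source marginals. Then, for some loss function, no $L$-list denoiser is optimal for all of them.*

**Proof:** Let $\pi_j(z)\in\mathbb R^{\mathcal A}$ be the posterior of $X_0$ given $Z_0=z$ under pair $j$. These functions have distinct means. Let $3\varepsilon>0$ be the least $L^2$ distance between two of them, under the common law of $Z_0$. Take $\hat{\mathcal A}$ to be a Euclidean $\varepsilon$-net of the simplex, and put $\Lambda(x,v)=\frac12|v-e_x|^2$, where $e_x$ is the unit vector at $x$. Under pair $j$, twice the Bayes envelope is at most $E|\pi_j(Z_0)-e_{X_0}|^2+\varepsilon^2$.

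For each output $v_{(\ell)}^n$, expand the square in the loss around $\pi_j(Z_i)$. Given $\mathbf Z$ and the denoiser's randomization, the cross terms are independent, bounded and centered. Their average tends to zero almost surely, by Hoeffding's inequality. Optimality for pair $j$ therefore implies
$$\limsup_n\min_\ell\frac1n\sum_{i=1}^n|v_{(\ell),i}-\pi_j(Z_i)|^2\le\varepsilon^2\quad\text{a.s.}$$

This event depends only on $\mathbf Z$ and the randomization, whose law is the same for every $j$. If the denoiser were optimal for all the pairs, the $L+1$ events would hold together. For each $n$, two of the $\pi_j$ share a nearest output, so their empirical $L^2$ distance is at most $2\varepsilon+o(1)$. This contradicts the strong law of large numbers. □

## B Proof of Theorem 1 and Corollaries 1 and 2

We show that the final list contains an approximation of the joint law generated by $(\hat P_n,\hat Q_n)$. For any sequence, write $Y_*=(Y_{-k}^{-1},Y_1^k)$, and put $\delta=\delta_{n,k}$. Define
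$$p_\omega(u)=E_{\hat P_n}\big[u^{X_0}\omega^{X_*}\big],\qquad q_\omega(u)=E_{\hat Q_n}\big[u^{S_0}\omega^{S_*}\big],\qquad G(\omega)=p_\omega\otimes q_\omega.$$
Then $G\in V_{2k}$. Its coefficient $G_w[x,s]$ is the probability of $\{X_0=x,\ S_0=s,\ Z_*=w\}$ under $\hat P_n\times\hat Q_n$.

For $\omega\in\Omega^{2k}$, both $p_\omega q_\omega$ and $r_\omega$ have norm at most one, and $\|p_\omega q_\omega-r_\omega\|\le\delta$. By Lemma 1, $G(\omega)$ is within $C\delta^{1/d}$ of $\mathcal M(r_\omega)$.

Apply Lemma 2 inductively. After $j$ rounds, every list has at most $L$ members, and one of them is within $(5B^2)^jC\delta^{1/d}$ of the corresponding restriction of $G$. Let $H$ be such a member of the final list. Since $N>d$, Fourier inversion on $\Omega^{2k}$ gives
$$\sum_w\|H_w-G_w\|\le\varepsilon,\qquad\text{where }\varepsilon=(d+1)^{2k}(5B^2)^{2k}C\delta^{1/d}.$$
For every rule $f$ of order $k$, the quantity
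$$\sum_{w,x,s}\Lambda\big(x,f(x+s,w)\big)\operatorname{Re}H_w[x,s]$$
is therefore within $\varepsilon+\delta$ of the actual loss of $f$. The rule (1) minimizes this quantity, so its loss is at most $D_{n,k}+2(\varepsilon+\delta)$. Since $\delta\le2$, this proves (3).

Counting windows and applying the rules take $O(n+k)$ operations with a rolling window index. There are $N^{2k}$ polynomials to factor. Round $j$ performs $N^{2k-j}$ merges, each costing $O(N^j)$ when polynomials are stored by their values. The Fourier transforms cost $O(C^k)$. This proves Theorem 1.

For Corollary 1, apply Lemma 4 to the indicators of all pairs of source and noise windows of order at most $k_n$. There are $n^{o(1)}$ of them, so $\delta_{n,k_n}\le n^{-\gamma/6+o(1)}$ almost surely. Substituting in (3) gives the stated rate. For a regular pair, Lemma 4 and ergodicity also show that the empirical loss of each fixed rule converges to its expected loss. Hence $\limsup_nD_{n,k_n}\le\mathbb D(P,Q)$.

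For Corollary 2, take $a=1$ and $b=d-1$. Apply Corollary 1 to each process in turn, with the sum of the others as noise. The list is the same in all $d$ applications. □

## C Proof of Theorem 2 and Corollary 3

By Lemma 5, it suffices to count the laws of $(X_0,Z_{-k}^k)$ induced by explanations, for a fixed $k\ge1$. We count zeros at small context frequencies, where the one-letter distribution controls them. Analyticity of the source transform then carries the conclusion to all frequencies.

For an explanation and $\omega\in\mathbb R^{2k}$, put
$$p(t,\omega)=Ee^{tX_0+i\omega\cdot X_*}=\sum_{x\in\mathcal A}c_x(\omega)e^{tx}.$$
Define $q(t,\omega)$ from $\mathbf S$ and $r(t,\omega)$ from $\mathbf Z$ in the same way. Every explanation has $Ee^{\lambda|S_0|}<\infty$, because $X_0$ is bounded and the law of $Z_0$ is fixed. These functions are thus holomorphic in $t$ for $|\operatorname{Re}t|<\lambda$, and $r=pq$. The function $r$ is common to all explanations. By dominated convergence, as $\omega\to0$ the three functions converge uniformly in this strip to their values at $\omega=0$.

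**Claim 1** *Fix an explanation and $\lambda_1\in(\lambda_0,\lambda)$. For all small $\omega$, both extreme coefficients of $p(\cdot,\omega)$ are nonzero, and all its zeros satisfy $|\operatorname{Re}t|\le\lambda_1$.*

*Proof of Claim 1:* Define $\eta_1\in(0,\eta)$ by $e^{\kappa\lambda_1}=(1-\eta_1)/\eta_1$. For small $\omega$, both extreme coefficients have modulus at least $\eta_1$, while $\sum_x|c_x(\omega)|\le1$. At a zero with $\operatorname{Re}t\ge0$, the top term is at most the sum of the others in modulus. This gives $\eta_1e^{\kappa\operatorname{Re}t}\le1-\eta_1$. The case $\operatorname{Re}t\le0$ is symmetric. □

**Claim 2** *Suppose two explanations have proportional functions $p(\cdot,\omega)$ and $\tilde p(\cdot,\omega)$ for all $\omega$ in a set of positive Lebesgue measure. Then they induce the same law of $(X_0,Z_{-k}^k)$.*

*Proof of Claim 2:* The minors $c_x\tilde c_y-c_y\tilde c_x$ are real analytic in $\omega$ and vanish on a set of positive measure. They therefore vanish identically, so $c_x\tilde p=\tilde c_xp$. It follows that
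$$\tilde p\,(c_xq-\tilde c_x\tilde q)=\tilde c_x\,(pq-\tilde p\tilde q)=0.$$
For real $\theta$, the analytic function $\tilde p(i\theta,\omega)$ is nonzero on a dense set. By continuity, $c_x(\omega)q(i\theta,\omega)=\tilde c_x(\omega)\tilde q(i\theta,\omega)$ everywhere. After multiplication by $e^{i\theta x}$, the two sides are the values of
$$E\big[\mathbf 1_{\{X_0=x\}}e^{i\theta Z_0+i\omega\cdot Z_*}\big]$$
under the two explanations. Uniqueness of Fourier transforms proves the claim. □

*Part (a).* Let $\mathcal R_1$ be the rectangle $\mathcal R$ with $\lambda_1$ in place of $\lambda_0$. Choose $\lambda_1$ so close to $\lambda_0$ that $m_Z$ still has exactly $M$ zeros in $\mathcal R_1$. By Hurwitz's theorem, $r(\cdot,\omega)$ has at most $M$ zeros in $\mathcal R_1$ for all small $\omega$.

These zeros define at most $M$ linear functionals on $\mathcal E$, namely $g\mapsto g^{(j)}(t)$ for each zero $t$ and each $j$ below its multiplicity. The functionals do not depend on the explanation.

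Take any $\binom M{J-1}+1$ explanations, and let $\omega$ be small enough for Claim 1 to apply to each. For each explanation, the zeros of $p(\cdot,\omega)$ with $|\operatorname{Im}t|\le2\pi J/\kappa$ lie in $\mathcal R_1$. They are zeros of $r(\cdot,\omega)$ of at least the same multiplicity. By Lemma 3, the common kernel of the corresponding functionals is the line spanned by $p(\cdot,\omega)$. Since $\dim\mathcal E=J$, some $J-1$ of these functionals already cut out that line.

There are thus at most $\binom M{J-1}$ possible lines. For every small $\omega$, two of the chosen explanations share a line, so some fixed pair does so on a set of positive measure. By Claim 2, that pair induces a single law. This proves (a).

*Part (b).* Let $p,q$ belong to the true pair, and let $\tilde p,\tilde q$ belong to any explanation. By Claim 2, it suffices to show that $p(\cdot,\omega)$ and $\tilde p(\cdot,\omega)$ are proportional for all small $\omega$.

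Under (i), choose $\lambda_1$ so that $m_S$ has no zero in $\mathcal R_1+iy$. For small $\omega$, neither has $q(\cdot,\omega)$. Since $pq=\tilde p\tilde q$, every zero of $\tilde p(\cdot,\omega)$ in this rectangle is a zero of $p(\cdot,\omega)$ of at least the same multiplicity. Claim 1 and Lemma 3 give proportionality.

Under (ii), suppose proportionality fails along a sequence $\omega_n\to0$. Apart from the factor $e^{t\min\mathcal A}$, the functions $p(\cdot,\omega_n)$ and $\tilde p(\cdot,\omega_n)$ are polynomials in $e^t$ of equal degree with nonzero constant terms. Hence $\tilde p$ vanishes to a higher order than $p$ at some $t_n$ with $|\operatorname{Im}t_n|\le\pi$ and $|\operatorname{Re}t_n|\le\lambda_1$.

By periodicity and $pq=\tilde p\tilde q$, the function $q(\cdot,\omega_n)$ vanishes on $t_n+2\pi i\mathbb Z$. A limit point $t$ of the $t_n$ satisfies $\tilde p(t,0)=0$, so $t\in\Gamma$, and $m_S$ vanishes on $t+2\pi i\mathbb Z$. This contradicts (ii), and Theorem 2 is proved.

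*Corollary 3.* If $S_0$ is infinitely divisible, then $m_S$ is the exponential of its Lévy–Khintchine exponent throughout $|\operatorname{Re}t|<\lambda$ [15, Theorem 25.17]. It therefore has no zeros there.

Condition (i) is open, because the weighted $L^1$ distance between two densities bounds the difference of their transforms on every $\mathcal R+iy$. To see that it is dense, fix a density and $\varepsilon\in(0,1)$. The Riemann–Lebesgue lemma holds uniformly on compact subsets of $L^1$, so for some $y$ the transform has modulus below $\varepsilon/2$ on $\mathcal R+iy$. For small $\theta$, the transform of the uniform density on $[0,\theta]$ has modulus above $1/2$ on that rectangle. The mixture of the two densities with weights $1-\varepsilon$ and $\varepsilon$ satisfies (i).

In the sub-Gaussian case, $F(t)=e^{-tES_0}m_Z(t)$ is entire, $F(0)=1$, and
$$\ln|F(t)|\le\tfrac12\sigma^2|t|^2+|t|\max_{x\in\mathcal A}|x|.$$
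Take a disc centered at zero that contains $\mathcal R$. Jensen's formula on the disc of twice the radius gives $M\le C(\mathcal A,\eta)(1+\sigma^2)$. □

## D Proof of Theorem 3

Put $J=|\mathcal A|$ and $I=|\mathcal S|$. We regard $\Pi$ as a linear map from $J\times I$ matrices to $\mathbb C^{\mathcal Z}$. If $P_m$ and $Q_m$ are the laws of source and state blocks of length $m$, then the output block has law $\Pi^{\otimes m}(P_m\otimes Q_m)$.

*Part (a).* Let $\mathcal V$ be the complex affine space of arrays satisfying $\sum_z\Pi(z|x,s)=1$. Let $\mathcal V_m$ consist of those $\Pi\in\mathcal V$ for which $\Pi^{\otimes m}$ annihilates a nonzero $J^m\times I^m$ matrix of rank at most two. Such matrices form a projective variety, and projection along a projective variety preserves Zariski closedness. Hence $\mathcal V_m$ is Zariski closed. We construct one array that lies outside every $\mathcal V_m$.

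Identify $J\times I$ matrices with polynomials $F(u,v)$ of degree less than $J$ in $u$ and less than $I$ in $v$. The linear functionals vanishing on multiples of $(u-v)^2$ form a space of dimension
$$IJ-(I-2)(J-2)=2(I+J)-4.$$
This space contains $F\mapsto F(1,1)$, the sum of the entries. We can therefore choose $\Pi_0\in\mathcal V$ whose $|\mathcal Z|$ coordinate functionals span it. In particular, the coefficients of $F(u,u)$ and of $(\partial_uF)(u,u)$ are linear functions of $\Pi_0F$.

Now let $u$ and $v$ each denote $m$ variables. Suppose $\Pi_0^{\otimes m}$ annihilates
$$F=p(u)q(v)-\tilde p(u)\tilde q(v).$$
Taking tensor products of the functionals just described gives the polynomial identities
$$pq=\tilde p\tilde q,\qquad(\partial_ip)\,q=(\partial_i\tilde p)\,\tilde q\quad(1\le i\le m).$$
If $pq=0$, both terms of $F$ vanish. Otherwise $\partial_ip/p=\partial_i\tilde p/\tilde p$ for every $i$, so $p/\tilde p$ is constant, and again $F=0$. Thus $\Pi_0\notin\mathcal V_m$.

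Each $\mathcal V_m$ is consequently a proper algebraic subset of $\mathcal V$, and $\bigcup_m\mathcal V_m$ meets the stochastic kernels in a null set. For any other kernel, the output law determines $P_m\otimes Q_m$ on every window. Lemma 5 applies with $L=1$.

*Part (b).* On the product of the four open probability simplices, define
$$\Phi(p,q,\tilde p,\tilde q)=p\otimes q-\tilde p\otimes\tilde q.$$
Fix a point with $p\ne\tilde p$ and $q\ne\tilde q$. Let $F_0\ne0$ be the value of $\Phi$ there, and let $\mathcal T$ be the range of its differential. The space $\mathcal T$, together with $p\otimes q$ and $\tilde p\otimes\tilde q$, spans
$$\mathbb R^J\otimes\operatorname{span}(q,\tilde q)+\operatorname{span}(p,\tilde p)\otimes\mathbb R^I,$$
which has dimension $2(I+J)-4$. Moreover,
$$F_0=(p-\tilde p)\otimes q+\tilde p\otimes(q-\tilde q)\in\mathcal T.$$
Hence $\dim\mathcal T\ge2(I+J)-5\ge|\mathcal Z|$.

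Choose $|\mathcal Z|-1$ real functionals $\ell_z$ that vanish on $F_0$ and are linearly independent on $\mathcal T$. For these $z$ and a small $\varepsilon>0$, set $\Pi(z|x,s)=1/|\mathcal Z|+\varepsilon\ell_z(x,s)$. Give the remaining probability to the last output letter.

The first $|\mathcal Z|-1$ coordinates of $\Pi\Phi$ vanish at the chosen point and have surjective differential there. The last coordinate is minus their sum. By the implicit function theorem, for every kernel $\Pi'$ near $\Pi$, the equation $\Pi'\Phi=0$ has a solution with $p\ne\tilde p$. This gives two i.i.d. pairs to which Lemma 6 applies. □

## E Proof of Proposition 1

In each case we exhibit enough i.i.d. pairs with a common output law and distinct source marginals, and apply Lemma 6.

*(a)* Take $a+b$ independent Bernoulli variables whose parameters are close to $1/2$ and have distinct subset sums. Assign any $a$ of them to the source and the rest to the noise. This gives $\binom{a+b}a$ pairs with a common output law and distinct source means. Both extreme source letters have probability close to $2^{-a}$. By Hoeffding's lemma, the noise is sub-Gaussian with $\sigma^2=b/4$.

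*(b)* Choose $\mu\in(\lambda,\lambda_0)$, and let $r(j)\propto e^{-\mu|j|}$ be a law on $\mathbb Z$. For each $\theta\in(e^{-\lambda_0},e^{-\mu})$, define
$$\nu_\theta(j)=(1+\theta)\sum_{m\ge0}(-\theta)^m\,r(j-m).$$
The series is alternating and its terms decrease in modulus, so $0\le\nu_\theta\le(1+\theta)r$. Also,
$$\frac{\nu_\theta(j)+\theta\,\nu_\theta(j-1)}{1+\theta}=r(j).$$
Thus $\nu_\theta$ is a probability law with a finite exponential moment of order $\lambda$. Adding an independent Bernoulli variable with parameter $\theta/(1+\theta)\in(\eta,1/2)$ gives the law $r$. This is a continuum of pairs.

*(c)* For every $\theta\in(0,1/4)$, a Bernoulli($\theta$) source and Bernoulli noise with parameter $(1/4-\theta)/(1-2\theta)$ give a Bernoulli($1/4$) output modulo two. □
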